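\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{p_{\rm fail}}

\begin{document}

\title{Optimal decoding for encoded quantum annealing with correlated noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pastawski and Preskill \cite{PP} showed that the annealing architecture of Lechner, Hauke and Zoller, regarded as a classical code, can be decoded efficiently when its spins flip independently. We allow correlated noise, assuming only that any $n$ physical spins are all flipped with probability at most $\varepsilon^n$. For fixed $\varepsilon<1/2$ we give a linear-time decoder which recovers $N$ logical spins with failure probability $O(N[4\varepsilon(1-\varepsilon)]^{N/2})$. This is optimal up to a constant factor, and for independent noise the same decoder matches maximum likelihood up to a factor $1+o(1)$. We also prove that semidefinite programming decodes successfully whenever $1-2\varepsilon$ exceeds $\sqrt{2\ln N/N}$ by any fixed factor, which is the limit for all decoders even when the noise is independent.
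\end{abstract}

\maketitle

A quantum annealer with short-range couplings can emulate a fully connected Ising spin glass by devoting one physical spin to each pair of logical spins, as proposed by Lechner, Hauke and Zoller (LHZ) \cite{LHZ} and anticipated by Sourlas \cite{Sourlas}. Pastawski and Preskill \cite{PP} used this redundancy to correct errors after the readout. They proved that majority voting suppresses independent bit flips exponentially, and expected the protection to survive weak correlations. Here we prove that it survives strong correlations with almost no loss, using efficient decoders whose performance is asymptotically optimal.

Let $s\in\{\pm1\}^N$ denote the logical spins. The physical spin labeled by the pair $a=(ij)$ ideally has the value $s_is_j$, so a codeword determines $s$ up to a global sign. We collect the measured values in a symmetric matrix $G$ and write
\begin{align}
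G_{ij}=s_is_jX_{ij}.
\end{align}
Here $X_{ij}=-1$ if $(ij)$ is in the set $\mathcal E$ of flipped spins, $X_{ij}=1$ if it is not, and $X_{ii}=0$. A decoder fails if its output is not $\pm s$. Our upper bounds on the failure probability $\pf$ hold for every $s$, and our lower bounds for uniformly random $s$. For an error rate $\varepsilon\le1/2$ we put
\begin{align}
\mu=1-2\varepsilon,\qquad z=2\sqrt{\varepsilon(1-\varepsilon)}=\sqrt{1-\mu^2}.
\end{align}

The vote of Ref.~\cite{PP} estimates $s_is_j$ by the sign of $(G^2)_{ij}$. For independent and identically distributed (i.i.d.) flips, the bound obtained there is
\begin{align}\label{eq:PP}
\pf\le (N-1)\exp\left[-(N-2)\mu^4/2\right].
\end{align}
Simulations show better performance for belief propagation \cite{PP} and for iterated voting \cite{Nambu}. Tiurev {\em et al.} \cite{Tiurev} bounded the i.i.d.~failure probability of the optimal decoder, and proposed a fast decoder which they argue becomes optimal for large $N$.

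The same problem is known in statistics as $\mathbb Z_2$ synchronization, and the sharpest earlier guarantees come from there. For i.i.d.~noise, the threshold for exact recovery \cite{ABBS} is attained by a semidefinite program \cite{Bandeira,HWX}, and can also be attained in nearly linear time \cite{CKST}. The semidefinite program achieves the optimal exponent for the fraction of wrong logical spins as well \cite{FeiChen}. Its guarantees persist against a ``monotone adversary,'' who first draws i.i.d.~errors and then removes some of them \cite{FeigeKilian,FeiChen}.

We adopt instead the {\em local stochastic} model, which is standard in fault-tolerant quantum computing \cite{AGP,Gottesman}. Its only requirement is that
\begin{align}\label{eq:LS}
\Pr[S\subseteq\mathcal E]\le\varepsilon^{|S|}
\end{align}
for every set $S$ of physical spins. The distribution is otherwise arbitrary. It may depend on $s$, and the decoder need not know it.

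This model includes the monotone adversary, and is strictly larger. Suppose that, independently for each $j\ge3$, we flip $(1j)$ with probability $\varepsilon$ or $(2j)$ with probability $\varepsilon$, but never both. Then eq.(\ref{eq:LS}) holds. Each term of $(G^2)_{12}$ is wrong with probability $2\varepsilon$, so the vote of Ref.~\cite{PP} fails for $\varepsilon>1/4$. For $\varepsilon>3/8$ these errors cannot be produced by a monotone adversary from i.i.d.~noise of any rate up to $1/2$, since each pair would then be intact with probability at least $1/4$.

Eq.(\ref{eq:LS}) also follows from a microscopic model of the kind studied in Refs.~\cite{TerhalBurkard,AGP}. Let the spins start in a codeword and evolve, together with a shared bath, under $H_0(t)+\sum_aV_a(t)$. We assume that $H_0$ commutes with every Pauli operator $Z_a$, that $V_a$ commutes with $Z_{a'}$ for $a'\ne a$, and that $\|V_a(t)\|\le g(t)$. Thus $H_0$ may contain the spin-glass Hamiltonian and arbitrary bath dynamics. We claim that a readout at time $t$ obeys eq.(\ref{eq:LS}) with
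\begin{align}\label{eq:bath}
\varepsilon=\sin^2\theta,\qquad \theta=\int_0^tg(t')\,dt'\le\pi/2 .
\end{align}
To see this, let $P_S$ project onto the states in which all spins of $S$ are wrong, and let $y_S=\|P_S\psi(t)\|$, where $\psi$ is the purified joint state. Only the $V_a$ with $a\in S$ fail to commute with $P_S$, so
\begin{align}
\frac{d}{dt}\,y_S^2\le 2g\sum_{a\in S}y_S\sqrt{y_{S\setminus a}^2-y_S^2}.
\end{align}
Let $n=|S|$, and assume inductively that $y_{S\setminus a}\le\sin^{n-1}\theta$. Whenever $y_S>\sin^n\theta$ we have $\dot y_S\le ng\sin^{n-1}\theta\cos\theta$, which is the time derivative of $\sin^n\theta$. Both quantities start at zero, so $y_S\le\sin^n\theta$, as claimed.

Our first result concerns a fixed rate $0<\varepsilon<1/2$, with implied constants depending only on $\varepsilon$. There is a deterministic decoder which uses $O(N^2)$ arithmetic operations, linear in the number of physical spins. For every noise obeying eq.(\ref{eq:LS}) it returns a codeword nearest to the readout with probability $1-O(z^{3N/2})$, and
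\begin{align}\label{eq:main1}
\pf\le Nz^{N-1}+O(z^{3N/2}).
\end{align}
This cannot be improved by more than a constant factor, because there is a noise obeying eq.(\ref{eq:LS}) for which every decoder has
\begin{align}\label{eq:lower}
\pf=\Omega(Nz^N).
\end{align}
For i.i.d.~noise our decoder matches the maximum likelihood estimate (MLE), including the prefactor:
\begin{align}\label{eq:iid}
\pf=(1+o(1))\,p_{\rm MLE}=\Theta(\sqrt N z^N).
\end{align}
The worst correlations therefore cost only a factor of order $\sqrt N$.

Our second result is uniform in $\varepsilon$. For each $0<\eta<1$ there is an $N_0(\eta)$ such that, for all $N\ge N_0$, all $\varepsilon\le1/2$ and every noise obeying eq.(\ref{eq:LS}), the polynomial-time semidefinite decoder has
\begin{align}\label{eq:main2}
\pf\le N\exp\left[-(1-\eta)N\mu^2/2\right].
\end{align}
Hence at $\mu=\sqrt{2c\ln N/N}$ it succeeds with probability tending to one for any fixed $c>1$. For $c<1$ every decoder fails even under i.i.d.~noise, so correlations do not move the threshold. For comparison, eq.(\ref{eq:PP}) is informative only if $\mu$ is at least of order $(\ln N/N)^{1/4}$. Bounds like eqs.(\ref{eq:main1}) and (\ref{eq:main2}) are easy to derive for exhaustive search over all codewords. What is new, to our knowledge, is that efficient decoders achieve them under eq.(\ref{eq:LS}) alone.

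All our estimates start from an observation due to Panconesi and Srinivasan \cite{PS}. For a weight $w_a\ge0$ we can write $e^{-w_aX_a}=e^{-w_a}[1+(e^{2w_a}-1)\chi_a]$, where $\chi_a$ is the indicator of $a\in\mathcal E$. A product of such factors is a polynomial in the $\chi_a$ with nonnegative coefficients, so eq.(\ref{eq:LS}) gives
\begin{align}\label{eq:mgf}
\Ex\, e^{-\sum_aw_aX_a}\le\prod_a\left[(1-\varepsilon)e^{-w_a}+\varepsilon e^{w_a}\right].
\end{align}
Define $Y_{ij}=\mu-X_{ij}$ for $i\ne j$, and $Y_{ii}=0$. Hoeffding's lemma and Markov's inequality yield, for $t>0$,
\begin{align}
\Ex\, e^{\sum_aw_aY_a}&\le e^{\sum_aw_a^2/2},\label{eq:subg}\\
\Pr\Big[\sum_aw_aY_a\ge t\Big]&\le e^{-t^2/(2\sum_aw_a^2)}.\label{eq:hoeff}
\end{align}
Choosing instead the weight $h=\tanh^{-1}\mu$ on a set $S$, we find for any $t$ that
\begin{align}\label{eq:chern}
\Pr\Big[\sum_{a\in S}X_a\le t\Big]\le e^{ht}z^{|S|}.
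\end{align}
These bounds apply only to {\em nonnegative} weights. That restriction is the main difficulty in what follows.

We begin with the linear-time decoder. Set
\begin{align}
\alpha=\frac{\mu}{32},\quad k=\left\lceil\frac{32}{\mu^4}\ln\frac{2}{z^2}\right\rceil,\quad m=\left\lceil\frac{2k}{\alpha}\right\rceil .
\end{align}
For each $r=1,\dots,m$, take the $r$th column of $G$ as the initial vector $\sigma$ and apply the update
\begin{align}
\sigma\leftarrow{\rm sgn}(G\sigma)
\end{align}
three times, breaking ties arbitrarily. Of the $m$ resulting candidates, output one which maximizes $\sigma^TG\sigma$, that is, one whose codeword is nearest to the readout. The cost is $4m$ matrix-vector products. The first update is the vote of Ref.~\cite{PP}. The pattern of starting from a small sample, voting and refining is familiar from algorithms for dense constraint problems \cite{KS}.

Conjugating by ${\rm diag}(s)$ changes each run by at most a global sign and the resolution of ties. We may therefore assume that $s=\one$, the all-ones vector, and that $G=X$. Let $d_i=\sum_jX_{ij}$. We will show that four properties hold together with probability $1-O(z^{3N/2})$, and that they force the output to be a nearest codeword.

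(i) {\em Every set $A$ of logical spins with $2\le|A|\le N-2$ has $\sum_{i\in A,j\notin A}X_{ij}>0$.} By eq.(\ref{eq:chern}), this fails with probability at most
\begin{align}
\sum_{2\le n\le N/2}\binom Nnz^{n(N-n)}=O(N^4z^{2N}),
\end{align}
where we used $n(N-n)\ge nN/2$ for the terms with $n\ge4$.

(ii) {\em At most one $i$ has $d_i\le2\alpha N$.} Call such an $i$ weak. If $i$ and $j$ are both weak, the $2(N-2)$ entries joining $\{i,j\}$ to its complement sum to at most $4\alpha N+2$. Concavity of $\tanh$ gives $\ln(1/z)=\ln\cosh h\ge h\mu/2$, so $e^{4h\alpha N}\le z^{-N/4}$. By eq.(\ref{eq:chern}), the probabilities of these events sum to $O(N^2z^{7N/4})$.

For a $k$-element set $T\subseteq\{1,\dots,m\}$, let $v^{(T)}\in[-1,1]^N$ be the average of the columns of $X$ indexed by $T$. Let $v^{(\emptyset)}=0$.

(iii) {\em For every such $T$, fewer than $\mu^2N/4$ indices $j>m$ have $v^{(T)}_j<\mu/2$.} Otherwise there is a set $J$ of at least $\mu^2N/4$ indices $j>m$ with $\sum_{j\in J,r\in T}Y_{jr}\ge k|J|\mu/2$. For given $J$ and $T$, eq.(\ref{eq:hoeff}) bounds the probability of this by $e^{-k\mu^4N/32}\le(z^2/2)^N$. Summing over $J$ and $T$ gives at most $2^mz^{2N}$.

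(iv) {\em For every choice of $T_1,\dots,T_N$, each a $k$-element subset of $\{1,\dots,m\}$ or empty, the weights $w_{ij}=\max(v_j^{(T_i)},0)$ satisfy $\sum_{i,j}w_{ij}Y_{ij}<N^{7/4}$.} These weights depend on the noise. But they are determined by the sets $T_i$ and the first $m$ columns of $X$, so they belong to a fixed list of at most $4^{mN}$ matrices with entries in $[0,1]$. By eq.(\ref{eq:hoeff}), each member of the list violates the inequality with probability at most $\exp(-N^{3/2}/4)$. The total is $O(z^{2N})$.

Assume (i)--(iv), and let $N$ be large. We claim that for some $r\le m$ the first update leaves at most $\alpha N$ wrong entries. If not, every $r\le m$ has $(X^2)_{ir}\le0$ for more than $\alpha N$ values of $i$. Let $I$ be the set of those $i$ for which this inequality holds for at least $k$ values of $r$. Counting pairs $(i,r)$, and using $k\le\alpha m/2$, we find $|I|>\alpha N/2$. For $i\in I$ let $T_i$ consist of $k$ such values of $r$, and for $i\notin I$ let $T_i=\emptyset$. Then $\sum_jX_{ij}v_j^{(T_i)}\le0$ for $i\in I$.

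On the other hand, by (iii) the negative entries of $v^{(T_i)}$ have total magnitude at most $\mu^2N/4+m$, and the positive entries sum to at least $(\mu/2)(3N/4-m)$. Substituting $X_{ij}=\mu-Y_{ij}$ in the terms with positive entries, we obtain
\begin{align}
\sum_jX_{ij}v_j^{(T_i)}\ge\frac{\mu^2N}{8}-O(m)-\sum_jw_{ij}Y_{ij}.
\end{align}
Summing over $i\in I$ and using (iv) gives $0\ge|I|(\mu^2N/8-O(m))-N^{7/4}$. This is false for large $N$, which proves the claim.

Follow the run that starts from this $r$. In the second update $(X\sigma)_i\ge d_i-2\alpha N$, so every spin which is not weak becomes correct. In the third update these spins remain correct, and the weak spin $i$, if there is one, is assigned the sign of $d_i$. Now, flipping a set $A$ of logical spins away from their true values changes the distance to the readout by $\sum_{i\in A,j\notin A}X_{ij}$. By (i) and (ii), the only codeword which can be as near as the true one is obtained by flipping the weak spin, and the sign of $d_i$ decides between the two. So this candidate is a nearest codeword, and hence so is the output. In particular
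\begin{align}\label{eq:rows}
\pf\le\Pr[\min_id_i\le0]+O(z^{3N/2}),
\end{align}
and eq.(\ref{eq:main1}) follows from eq.(\ref{eq:chern}).

For i.i.d.~noise every nearest codeword has maximal likelihood, so $p_{\rm MLE}\le\pf\le p_{\rm MLE}+O(z^{3N/2})$. The MLE fails whenever some $d_i$ is negative. Inclusion-exclusion and the estimate in (ii) then give
\begin{align}
p_{\rm MLE}\ge N\Pr[d_1<0]-O(z^{3N/2}).
\end{align}
Both $\Pr[d_1<0]$ and $\Pr[d_1\le0]$ are geometrically decaying binomial tails, and both are $\Theta(z^N/\sqrt N)$ by Stirling's formula. Together with eq.(\ref{eq:rows}), this proves eq.(\ref{eq:iid}).

To prove eq.(\ref{eq:lower}), let $D=N-1$ and $D_+=\lceil D/2\rceil$, and consider the following noise. With probability $1-q$ there are no errors. Otherwise we choose $i$ uniformly, choose the size $D_+$ or $D-D_+$ with equal probability, and flip a uniformly random subset of that size among the $D$ spins $(ij)$. Reversing $s_i$ and complementing the subset changes neither the readout nor its probability, so every decoder has $\pf\ge q/2$.

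A set $S$ of size $n\ge1$ can be flipped only if $n\le D_+$, and for at most two values of $i$. Hence
\begin{align}
\Pr[S\subseteq\mathcal E]&\le\frac{2q}{N}\binom{D-n}{D_+-n}\Big/\binom{D}{D_+}\nonumber\\
&=\frac{2q\,\varepsilon^n}{N}\,\frac{\Pr[{\rm Bin}(D-n,\varepsilon)=D_+-n]}{\Pr[{\rm Bin}(D,\varepsilon)=D_+]}.
\end{align}
The numerator is $O(1/\sqrt N)$ uniformly in $n$, because $D-n\ge\lfloor D/2\rfloor$. The denominator is $\Theta(z^N/\sqrt N)$. Thus eq.(\ref{eq:LS}) holds when $q$ is a small constant times $Nz^N$, which completes the proof of our first result.

When $\varepsilon$ approaches $1/2$ as $N$ grows, we use the relaxation of Goemans and Williamson \cite{GW}, as in Refs.~\cite{ABBS,Bandeira,HWX}. Maximize ${\rm tr}(GW)$ over positive semidefinite $W$ with unit diagonal, to additive accuracy $1/N$, and output the signs of the first column of $W$. This takes polynomial time and does not require knowing $\varepsilon$.

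Again we may take $s=\one$. The usual certificate of success is the matrix $\Lambda={\rm diag}(d)-X$, which annihilates $\one$. If $\Lambda\ge1$ on the orthogonal complement of $\one$, then every feasible $W$ satisfies
\begin{align}
\one^TX\one-{\rm tr}(XW)={\rm tr}(\Lambda W)\ge\frac1N\sum_{i,j}(1-W_{ij}).
\end{align}
The terms on the right are nonnegative. So any $W$ within $1/N$ of optimal has all $W_{ij}\ge1/2$, and decoding succeeds. For $x$ orthogonal to $\one$ we have
\begin{align}
x^T\Lambda x&=\mu N\|x\|^2-Q(x),\label{eq:Lambda}\\
Q(x)&:=\sum_{i<j}Y_{ij}(x_i-x_j)^2,
\end{align}
where $\|\cdot\|$ is the Euclidean norm. Our task is to bound $Q$ from above.

For i.i.d.~noise one bounds the diagonal and off-diagonal parts of $Q$ separately, the latter by the spectral norm of $X-\Ex X$ \cite{Bandeira}. That approach is unavailable here. If the noise spares all pairs within a randomly chosen half of the logical spins, for example, this norm is of order $\varepsilon N$. We will instead decompose $Q$ into sums with nonnegative weights.

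Fix $0<\gamma\le1/2$, let $\ln N\le L\le N$, and define
\begin{align}
\kappa=\frac{(1+\gamma)^{3/2}}{1-\gamma},\quad\Delta=\kappa\sqrt{2NL},\quad B=9\sqrt{\frac N\gamma}.
\end{align}
We will prove that, for $N$ larger than a constant depending only on $\gamma$, with probability at least $1-Ne^{-L}$,
\begin{align}\label{eq:key}
Q(x)\le(1+o(1))\,\Delta\|x\|^2\quad\text{for all }x\in\mathbb R^N.
\end{align}
The $o(1)$ term depends only on $N$ and $\gamma$. The proof has a probabilistic part, eqs.(\ref{eq:bilinear}) and (\ref{eq:soft}) below, followed by a deterministic part.

We need a standard discretization \cite{FKS}. Given a nonempty set $I$ of logical spins, $\rho>0$ and $0<\delta\le1$, let $\mathcal N(I,\rho,\delta)$ be the set of nonnegative vectors supported on $I$, of norm at most $(1+\delta)\rho$, whose entries are integer multiples of $\delta\rho/\sqrt{|I|}$. These integers sum to at most $2|I|/\delta$, so
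\begin{align}\label{eq:net}
|\mathcal N(I,\rho,\delta)|\le\binom{\lfloor2|I|/\delta\rfloor+|I|}{|I|}\le(9/\delta)^{|I|}.
\end{align}
Rounding each coordinate up or down at random shows that any $u\ge0$ supported on $I$, with $\|u\|\le\rho$, is an average of members of $\mathcal N(I,\rho,\delta)$ which vanish wherever $u$ does.

First take $I$ to be all the logical spins and $\rho=\delta=1$. For two members $w,w'$ with disjoint supports, eq.(\ref{eq:hoeff}) gives $\Pr[w^TYw'\ge16\sqrt N]\le e^{-8N}$. There are at most $81^N$ pairs. By averaging, except with probability $e^{-3N}\le Ne^{-L}/2$, all $u,v\ge0$ with disjoint supports satisfy
\begin{align}\label{eq:bilinear}
u^TYv\le16\sqrt N\,\|u\|\|v\|.
\end{align}

The second estimate carries the sharp constant. Except with probability $Ne^{-L}/2$, we claim that
\begin{align}\label{eq:soft}
u^TY(t\one-f)\le\|u\|\left(\Delta\,t\sqrt{|I|}+B\|f\|\right)
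\end{align}
simultaneously for all nonempty $I$, all $u\ge0$ supported on $I$, all $t>0$, and all $f\in[0,t]^N$ which equal $t$ on $I$. The important feature is that $\|f\|$ appears with no logarithmic factor, which a union bound over $f$ would introduce. We avoid it with the variational method used in PAC-Bayesian analysis \cite{Catoni}.

By scaling we may set $t=1$ and $\|u\|=1$. For $w\ge0$ supported on $I$, let
\begin{align}
F_I(w)=\prod_{j\notin I}\left[\gamma+(1-\gamma)e^{(Yw)_j}\right].
\end{align}
This is the average of $\exp(w^TY\one_J)$ over a random set $J$ which contains each $j\notin I$ independently with probability $1-\gamma$. Hence eq.(\ref{eq:subg}) gives $\Ex F_I(w)\le e^{N\|w\|^2/2}$. For each $I$ and each integer $\nu\ge1$, put
\begin{align}
R=(1+\gamma)|I|L+2\nu,\qquad\rho=\frac{\sqrt{2R/N}}{1+\gamma}.
\end{align}
Every $w\in\mathcal N(I,\rho,\gamma)$ has $N\|w\|^2/2\le R$. So by Markov's inequality,
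\begin{align}\label{eq:F}
\ln F_I(w)\le2R-\nu
\end{align}
except with probability $e^{-(1+\gamma)|I|L-\nu}$. Summing over $w$, $\nu$ and $I$ with eq.(\ref{eq:net}), the probability of any exception is at most
\begin{align}
\sum_{n\ge1}\left(\frac{9e^{-\gamma L}}{\gamma}\,Ne^{-L}\right)^n\le\frac12Ne^{-L},
\end{align}
provided that $9N^{-\gamma}/\gamma\le1/3$. Suppose there is no exception.

For $p\in[0,1]$ and real $y$, the Gibbs variational principle says that $\ln[\gamma+(1-\gamma)e^y]$ is at least $py$ minus the relative entropy of a coin of bias $p$ with respect to a coin of bias $1-\gamma$. That relative entropy is at most $(p-1+\gamma)^2/[\gamma(1-\gamma)]$. Taking $p=(1-\gamma)(1-f_j)$ and $y=(Yw)_j$, and summing over $j\notin I$, we find
\begin{align}
(1-\gamma)\,w^TY(\one-f)\le\ln F_I(w)+\|f\|^2/\gamma .
\end{align}
Now choose $\nu=\lceil\|f\|^2/\gamma\rceil$, which is at most $2\|f\|^2/\gamma$ because $\|f\|\ge1$. By eq.(\ref{eq:F}) the right-hand side is at most $2R$ for every $w\in\mathcal N(I,\rho,\gamma)$. Since $\rho u$ is an average of such $w$,
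\begin{align}
u^TY(\one-f)&\le\frac{2R}{(1-\gamma)\rho}=\frac{1+\gamma}{1-\gamma}\sqrt{2NR}\nonumber\\
&\le\Delta\sqrt{|I|}+3\sqrt{8N/\gamma}\,\|f\|.
\end{align}
This proves eq.(\ref{eq:soft}).

The rest of the argument is deterministic. Consider first a unit vector $u\ge0$. Let $U_t=\{i:u_i>t\}$ and $n(t)=|U_t|$, so that $\int_0^\infty2t\,n(t)\,dt=1$. Write $y_+=\max(y,0)$, applied entrywise to vectors. The identity $(u_i-u_j)_+^2=2\int_0^{u_i}(t-u_j)_+\,dt$ gives
\begin{align}\label{eq:layer}
Q(u)=2\int_0^\infty\one_{U_t}^TY(t\one-u)_+\,dt .
\end{align}
Applying eq.(\ref{eq:soft}) directly to this integrand would give a bound of the right order but with the wrong constant. To do better, we divide the range of $t$ into bands.

Let $\ell=\sqrt{\ln N}$, and let the band edges be $t_0=0$ and
\begin{align}
t_b=N^{-1/2}e^{(b-1+\xi)\ell},\qquad b=1,2,\dots
\end{align}
Averaged over $\xi\in[0,1)$, the sum $\sum_{b\ge1}t_b^2\,n(t_b)$ equals $\ell^{-1}\int_{N^{-1/2}}^\infty t\,n(t)\,dt$. We can therefore fix $\xi$ so that
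\begin{align}\label{eq:shift}
\sum_{b\ge1}t_b^2\,n(t_b)\le\frac1{2\ell}.
\end{align}
At most $1+\ell/2$ of the edges with $b\ge1$ lie below $1$, and $U_t$ is empty for $t\ge1$. Define
\begin{align}
M_b=\int_{t_b}^{t_{b+1}}2t\,n(t)\,dt,\qquad u^{(b)}=\int_{t_b}^{t_{b+1}}\one_{U_t}\,dt .
\end{align}
Then $\sum_bM_b=1$, the vector $u^{(b)}$ is supported on $U_{t_b}$, and
\begin{align}
\|u^{(b)}\|^2=\int_{t_b}^{t_{b+1}}2(t-t_b)\,n(t)\,dt\le M_b .
\end{align}
For $t$ in band $b$, that is, for $t_b<t\le t_{b+1}$, we split
\begin{align}\label{eq:split}
(t\one-u)_+=(t_b\one-u)_++\left[(t-t_b)\one-f_t\right],
\end{align}
where $f_t$ has entries $\min\{(u_j-t_b)_+,\,t-t_b\}$. Note that $f_t$ equals $t-t_b$ on $U_t$, and that $0\le f_t\le u^{(b)}$, so $\|f_t\|\le\sqrt{M_b}$. Inserting the two terms of eq.(\ref{eq:split}) into eq.(\ref{eq:layer}) gives $Q(u)=Q_1+Q_2$.

The first term vanishes for $b=0$ and is constant within each band, so we integrate before estimating it. We apply eq.(\ref{eq:soft}) with $I=U_{t_b}$ and $f_j=\min(u_j,t_b)$, for which $\|f\|\le1$. Summing over the edges $t_b<1$,
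\begin{align}
Q_1&=2\sum_{b\ge1}u^{(b)T}Y(t_b\one-u)_+\nonumber\\
&\le2\sum_{b\ge1,\;t_b<1}\sqrt{M_b}\left(\Delta\,t_b\sqrt{n(t_b)}+B\right)\nonumber\\
&\le\Delta\sqrt{2/\ell}+B\sqrt{4+2\ell}.
\end{align}
The last step uses the Cauchy-Schwarz inequality and eq.(\ref{eq:shift}).

To the second term we apply eq.(\ref{eq:soft}) separately for each $t$, with $I=U_t$ and $f=f_t$:
\begin{align}
Q_2&\le2\sum_{b\ge0}\int_{t_b}^{t_{b+1}}\!\left[\Delta(t-t_b)\,n(t)+B\sqrt{M_b\,n(t)}\right]dt\nonumber\\
&\le\Delta+2B\sum_{b\ge0}\sqrt{M_b}\int_{t_b}^{t_{b+1}}\!\sqrt{n(t)}\,dt .
\end{align}
The range $t\le N^{-1/2}$ lies in band $0$ and contributes at most $1$ to the last integral, since $n(t)\le N$. Over the part of any band above $N^{-1/2}$ we have $\int dt/t\le\ell$, so Cauchy-Schwarz bounds $\int\sqrt{n(t)}\,dt$ there by $\sqrt{\ell M_b/2}$. Hence $Q_2\le\Delta+B(2+\sqrt{2\ell})$. Because $B\sqrt\ell/\Delta=O(\gamma^{-1/2}(\ln N)^{-1/4})$, we obtain $Q(u)\le(1+o(1))\Delta$.

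Finally, write a general $x$ as $u-v$, where $u,v\ge0$ have disjoint supports. Then
\begin{align}
Q(x)=Q(u)+Q(v)+2u^TYv .
\end{align}
By eq.(\ref{eq:bilinear}) the last term is at most $16\sqrt N\|x\|^2$, which is $o(\Delta)\|x\|^2$. Since $\|u\|^2+\|v\|^2=\|x\|^2$, eq.(\ref{eq:key}) follows.

To deduce eq.(\ref{eq:main2}), choose $\gamma$ so small that $\kappa\sqrt{1-\eta}<1$, and set $L=(1-\eta)N\mu^2/2$. If $L<\ln N$ there is nothing to prove. Otherwise eq.(\ref{eq:key}) applies, with $\Delta=\kappa\sqrt{1-\eta}\,\mu N$ and $\mu N\ge\sqrt{2N\ln N}$. By eq.(\ref{eq:Lambda}), on the complement of $\one$,
\begin{align}
\Lambda\ge\mu N\left[1-(1+o(1))\kappa\sqrt{1-\eta}\right]\ge1
\end{align}
for $N\ge N_0(\eta)$. So the decoder succeeds with probability at least $1-Ne^{-L}$, as claimed.

The matching converse for i.i.d.~noise is of a well-known type \cite{ABBS}, and we recall the argument for completeness. Let $\mu=\sqrt{2c\ln N/N}$ with $0<c<1$, and fix a set $A$ of $\lfloor N/\ln N\rfloor$ logical spins. The sums $\sum_{j\notin A}X_{ij}$ for $i\in A$ are independent. By the moderate deviation estimate for the binomial distribution, each is below $-\sqrt N$ with probability $N^{-c+o(1)}$, so with high probability at least one of them is. For the first such $i$, the remaining sum $\sum_{j\in A}X_{ij}$ is unaffected by the selection, and has mean and standard deviation $o(\sqrt N)$. Thus $d_i<0$ with probability tending to one, in which case the MLE fails.

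We have found that the protection offered by the LHZ code does not rest on the independence of the errors. The single condition eq.(\ref{eq:LS}) gives the same error exponent and the same sharp threshold as i.i.d.~noise, and in both cases an efficient decoder suffices. In the microscopic model of eq.(\ref{eq:bath}), a codeword is recoverable for any fixed $\theta<\pi/4$, however the bath correlates the spins. This too is sharp, since a uniform transverse field with $\theta=\pi/4$ makes the readout completely random.

Our results are asymptotic. We have not optimized the number $m$ of starting columns, which scales as $\mu^{-5}$ for small $\mu$, and the analysis does not say which decoder is best for devices of modest size. We also do not know whether the threshold in eq.(\ref{eq:main2}) can be reached in linear time under eq.(\ref{eq:LS}). Most importantly, eq.(\ref{eq:LS}) need not describe the anneal itself. An anneal which often ends near the wrong codeword violates it, and simulations by Albash {\em et al.} \cite{Albash} indicate that annealing errors differ substantially from weakly correlated flips. Identifying conditions on the schedule and the constraint strengths under which the output obeys eq.(\ref{eq:LS}) with $\varepsilon<1/2$ remains an open problem.

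\end{document}
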